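\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Tropical ideals of convergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Rinc\'on proved that the variety of a tropical ideal of polynomials is a finite polyhedral complex. We determine how far this extends to tropical series converging on an arbitrary convex domain. In any semiring of series that is closed under raising coefficients, all tropical ideals have finite polyhedral varieties if and only if all single series do. The ideals then have finite Gr\"obner complexes, and the top-dimensional parts of their varieties are balanced. The equivalence fails without the condition on the semiring. For uniformly convergent series, we classify the closed line-free domains on which finiteness holds.
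\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bieri and Groves \cite{BG}, the tropicalization of an algebraic variety is a finite polyhedral complex. Following the scheme-theoretic tropicalization of \cite{GG}, Maclagan and Rinc\'on found a combinatorial reason for this. If an ideal of tropical polynomials satisfies a matroidal elimination axiom, then its variety is a finite polyhedral complex, whether or not the ideal comes from a field \cite[Theorem 1.2]{MR18}. They later showed that the top-dimensional part of this complex is balanced \cite{MR22}.

Their proof of finiteness goes through Hilbert functions, so it needs every element of the ideal to have finitely many terms. In this paper we remove that hypothesis and find the exact condition that replaces it.

We write $\Rbar=\R\cup\{\infty\}$, with $\oplus=\min$ and $\odot=+$. Throughout, $\Omega\subseteq\R^n$ is a convex set with nonempty interior. It need not be closed, bounded or polyhedral. A \emph{series} is an expression $f=\bigoplus_{u\in\Z^n}f_u\odot x^u$ with $f_u\in\Rbar$. It \emph{converges} at $w$ if for each $N$ only finitely many $u$ satisfy $f_u+u\cdot w\le N$. In that case $f(w)=\min_u(f_u+u\cdot w)$, and the \emph{initial form} $\inn_w(f)\subseteq\Z^n$ is the finite set of exponents attaining this minimum. We put $\inn_w(\infty)=\emptyset$. For a set $I$ of series converging on $\Omega$, let
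\[
\inn_w(I)=\{\inn_w(f):f\in I\},\qquad
V(I)=\{w\in\Omega: |\inn_w(f)|\ne1\text{ for all }f\in I\}.
\]
We call a subset of $\Omega$ \emph{finite polyhedral} if it is the intersection of $\Omega$ with the support of a finite $\R$-rational polyhedral complex.

\begin{definition}\label{d:intro}
Let $\cS$ be a semiring of series converging on $\Omega$. We assume that it contains the constants, and also monomials whose exponents generate the group $\Z^n$. We call $\cS$ \emph{solid} if $f\in\cS$ and $g_u\ge f_u$ for all $u$ imply $g\in\cS$. As in \cite{MR18}, an ideal $I\subseteq\cS$ is a \emph{tropical ideal} if it satisfies the following axiom.
\begin{itemize}
\item[(E)] If $f,g\in I$ and $f_e=g_e\neq\infty$, then some $h\in I$ has $h_e=\infty$ and $h_u\ge\min(f_u,g_u)$ for all $u$, with equality when $f_u\ne g_u$.
\end{itemize}
\end{definition}

Polynomials and Laurent polynomials form solid semirings on $\R^n$. The tropical versions of Tate algebras and of other polyhedral affinoid algebras are solid as well. Our main result says that the only obstruction to finiteness comes from hypersurfaces.

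\begin{theorem}\label{t:main}
For a solid semiring $\cS$ of series on $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $V(f)$ is finite polyhedral for every $f\in\cS$.
\item[(ii)] $V(I)$ is finite polyhedral for every tropical ideal $I\subseteq\cS$.
\end{enumerate}
If they hold, then every tropical ideal $I\subseteq\cS$ has a finite arrangement of $\R$-rational hyperplanes such that $\inn_w(I)$ depends only on the cell containing $w\in\Omega$.
\end{theorem}

Condition (i) is trivial for polynomials, so we recover the theorem of \cite{MR18}; for points with infinite coordinates see Remark~\ref{r:boundary}. Solidity cannot be dropped. Example~\ref{e:fat} gives a semiring satisfying (i) and a tropical ideal in it whose variety is an infinite discrete set.

The local statement needs no hypothesis beyond convergence.

\begin{theorem}\label{t:local}
Let $I$ be any tropical ideal of series converging on $\Omega$. Then $V(I)$ meets every polytope in $\Omega$ in a finite union of polytopes. The top-dimensional part of $V(I)\cap\intr\Omega$ is balanced, with multiplicities determined by the initial ideals.
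\end{theorem}

Let $\Rbar\langle\Omega\rangle$ be the semiring of \emph{uniformly convergent} series: those whose terms are bounded below on $\Omega$, with infima tending to $\infty$.

\begin{theorem}\label{t:domains}
Suppose that $\Omega$ is closed and contains no line. Every tropical ideal in $\Rbar\langle\Omega\rangle$ has a finite polyhedral variety if and only if $\Omega=K+\sigma$, with $K$ a compact convex set and $\sigma$ a rational polyhedral cone.
\end{theorem}

For tropicalizations of analytic spaces over a field, polyhedrality is known on polyhedral domains. Gubler \cite{Gub} treated polytopes, and Rabinoff \cite{Rab} treated hypersurfaces in unbounded polyhedra. Ducros \cite{Duc} and Martin \cite{Mar} treated images of compact analytic spaces. Formal power series over a field are covered by \cite{Tou,PPS}, and Gr\"obner theory on polyhedral domains is studied in \cite{VV}. All of these rely on the ground field, which a general tropical ideal does not have. Theorem~\ref{t:main} uses only (E). The balancing in Theorem~\ref{t:local} is deduced from the polynomial case in \cite{MR22}.

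In place of Hilbert functions we use a transfinite division algorithm, run along an ultrafilter on $\Omega$. It draws on three older ideas. The passage from one ordering to all orderings by compactness is as in Sikora \cite{Sik}. The divisors are chosen using a version of Mora's \'ecart \cite{Mora}. Convergence is proved by the method of Neumann and Higman \cite{Neu,Hig}.

Section~\ref{s:series} describes the series that can occur under condition (i), and studies closures of tropical ideals. Section~\ref{s:groebner} contains the division algorithm. Theorems~\ref{t:main} and~\ref{t:local} are proved in Section~\ref{s:complex}, and Theorem~\ref{t:domains} in Section~\ref{s:domains}.

\section{Tropical ideals of series}\label{s:series}

We identify a \emph{term} $a\odot x^u$, where $a\in\R$, with the affine function $a+u\cdot w$. For series, $g\ge f$ means that $g_u\ge f_u$ for all $u$. Inequalities between functions are always stated ``on'' a set. In this section $Z$ is a nonempty subset of $\Omega$.

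\subsection{Tame series}

\begin{definition}(\emph{Tame families.})
An indexed family of terms $(T_\alpha)$ is \emph{tame} on $Z$ if for every $N\in\R$, every sequence of distinct indices $\alpha_1,\alpha_2,\dots$ and all points $w_1,w_2,\ldots\in Z$, there are $i<j$ with
\begin{equation}\label{eq:tame}
T_{\alpha_j}(w_j)\ge T_{\alpha_i}(w_j)+N.
\end{equation}
A series is tame if the family of its terms is tame.
\end{definition}

\begin{lemma}\label{l:tame}
\leavevmode
\begin{enumerate}
\item In a tame family, every sequence as above has a subsequence along which \eqref{eq:tame} holds for all $i<j$. For $w\in Z$ and $N\in\R$, only finitely many $\alpha$ satisfy $T_\alpha(w)\le N$. In particular, a tame family is countable.
\item Tameness is preserved by taking subfamilies and finite unions, and by raising coefficients. If $(T_\alpha)$ and $(T'_\beta)$ are tame, then so is $(T_\alpha\odot T'_\beta)_{\alpha,\beta}$.
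\item Suppose that $(R_\alpha)$ is tame on $Z$, and that $R_\alpha\ge\varepsilon>0$ on $Z$ for all $\alpha$. Then the family of all finite products of the $R_\alpha$, indexed by multisets, is tame on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is Ramsey's theorem. The second follows from it by taking $w_j=w$ and $N=1$.

(2) Subfamilies and finite unions are clear. If $T_{\alpha_j}$ is raised by $c_j\ge0$, pass to a subsequence with $c_j\ge c_i-1$ for $i<j$, and use $N+1$. For products, pass to a subsequence on which each of the two indices is either constant or injective, and apply (1) to the injective ones.

(3) We may assume $N>0$. Take distinct products $P_j$ and points $w_j$. If the number of factors is bounded along a subsequence, use (2). Otherwise we may assume that it grows by at least $N/\varepsilon$ at each step. It then suffices to find $i<j$ and an injection from the factors of $P_i$ to those of $P_j$ that does not decrease values at $w_j$.

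Call any sequence of pairs $(P_j,w_j)$ \emph{bad} if there are no such $i<j$. We rule out bad sequences by the argument of Nash-Williams \cite{NW}. Choose a bad sequence in which each $P_j$ has as few factors as possible, given the preceding pairs. No $P_j$ is the empty product, so we can write $P_j=R_j\odot P_j'$ with $R_j$ a single factor. By (1), or because some index repeats infinitely often, there are $j_1<j_2<\cdots$ with $R_{j_a}(w_{j_b})\le R_{j_b}(w_{j_b})$ for $a<b$. Then
\[
(P_1,w_1),\dots,(P_{j_1-1},w_{j_1-1}),(P'_{j_1},w_{j_1}),(P'_{j_2},w_{j_2}),\dots
\]
is bad, contradicting the choice of $P_{j_1}$.
\end{proof}

\begin{proposition}\label{p:tame}
Let $f$ converge on $\Omega$.
\begin{enumerate}
\item If $f$ is tame on $Z$, then all but finitely many of its terms $T$ satisfy $T\ge f+1$ on $Z$.
\item The series $f$ is tame on $\Omega$ if and only if $V(g)$ is finite polyhedral for every $g\ge f$.
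\end{enumerate}
\end{proposition}

\begin{proof}
If (1) failed, there would be distinct terms $T_j$ and points $w_j$ with $T_j(w_j)<f(w_j)+1\le T_i(w_j)+1$ for all $i$, contradicting tameness. By (1), the variety of a tame series is that of a polynomial. With Lemma~\ref{l:tame}(2), this gives the forward direction of (2).

For the converse, we first show that if $g\neq\infty$ and $V(g)$ is finite polyhedral, then $g$ is the minimum on $\Omega$ of finitely many of its terms. Convergence at the vertices of a simplex is uniform on the simplex, so near a point of $\intr\Omega$ only finitely many terms attain the minimum. Hence $V(g)$ has empty interior, and $V(g)\cap\intr\Omega$ lies in finitely many hyperplanes. Their complement in $\intr\Omega$ is dense in $\Omega$ and has finitely many components. On each component a single term attains the minimum, and these terms suffice.

Now suppose that $f$ is not tame. We will raise infinitely many distinct terms of $f$ to terms $U_1,U_2,\dots$ such that each $U_j$ is smaller than all of its predecessors at some point of $\Omega$. Then $g=\bigoplus U_j$ satisfies $g\ge f$, and $V(g)$ is not finite polyhedral.

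There are $N\ge0$, distinct terms $T_j$ and points $w_j$ with $T_j(w_j)<T_i(w_j)+N$ for all $i<j$. After passing to a subsequence, all the limits
\[
d_{ij}=\lim_{l\to\infty}\bigl(T_j(w_l)-T_i(w_l)\bigr)\in[-\infty,\infty]
\]
exist. By Ramsey's theorem we may assume that one of the following holds for all $i<j$.
\begin{itemize}
\item $d_{ij}<0$. Take $U_j=T_j$.
\item $0\le d_{ij}\le N$. Take $U_j=T_j+N-d_{1j}+1/j$ for $j\ge2$. Then $U_j(w_l)-U_i(w_l)$ tends to $1/j-1/i<0$.
\item $d_{ij}>N$. For $i\ge2$ and all large $l$ we have $T_i(w_l)>T_1(w_l)+N>T_l(w_l)$. Take a sufficiently sparse subsequence of $T_2,T_3,\dots$. \qedhere
\end{itemize}
\end{proof}

\subsection{Tropical ideals and their closures}

It is convenient to forget the ambient semiring.

\begin{definition}(\emph{Tropical ideals on a set.})
A \emph{tropical ideal on $Z$} is a set of series converging on $Z$ that contains $\infty$, is closed under $\oplus$ and under multiplication by terms, and satisfies (E). It is \emph{tame} if all its members are tame on $Z$.
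\end{definition}

If $I\subseteq\cS$ is as in Definition~\ref{d:intro}, then clearing denominators shows that $\{x^u\odot f:u\in\Z^n,\ f\in I\}$ is a tropical ideal on $\Omega$. It has the same variety as $I$. We identify $I$ with this set, so initial ideals, including those in Theorem~\ref{t:main}, are taken after inverting monomials.

For $w\in Z$, the set $\inn_w(I)$ is closed under translations and unions, and satisfies (E). To see the last two properties, scale two series to have the same value at $w$, and then add or eliminate. Thus $\inn_w(I)$ is a tropical ideal of Laurent polynomials over $\mathbb B=\{0,\infty\}$. In particular, its members inside any finite subset of $\Z^n$ are the cycles, that is, the unions of circuits, of a matroid on that subset \cite[\S2]{MR18}.

\begin{example}(\emph{Realizable ideals.})\label{e:realizable}
Let $k=\mathbb C((t^{\R}))$. Let $W$ be a $k[x_1^{\pm1},\dots,x_n^{\pm1}]$-module of Laurent series over $k$ whose tropicalizations converge on $\Omega$. Then $\trop(W)=\{\trop(F):F\in W\}$ is a tropical ideal on $\Omega$. Indeed, tropical sums and eliminations are both given by $\trop(F+cF')$ for suitable $c$ of valuation zero. For a sum, the residue of $c$ only has to avoid countably many values.

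If $W$ is generated by a single series $F$, then $V(\trop W)=V(\trop F)$. This is because classical initial forms are multiplicative, and a factor of a monomial is a monomial.
\end{example}

We give the set of series converging on $Z$ the topology defined by the metrics
\[
d_w(f,g)=\sup_u\bigl|e^{-f_u-u\cdot w}-e^{-g_u-u\cdot w}\bigr|,\qquad w\in Z.
\]
If $\theta$ converges on $Z$, then on $\{h:h\ge\theta\}$ this is the topology of coefficientwise convergence, so this set is compact. We write $I_Z$ for the closure of $I$. If $Z'\subseteq Z$ then $I_Z\subseteq I_{Z'}$.

\begin{lemma}\label{l:closure}
Let $I$ be a tropical ideal on $\Omega$. Then $I_Z$ is a tropical ideal on $Z$, and $\inn_w(I_Z)=\inn_w(I)$ for all $w\in Z$.
\end{lemma}

\begin{proof}
Sums and multiplication by terms are continuous. For (E), take nets $f^i\to f$ and $g^i\to g$ in $I$, rescaled so that $f^i_e=g^i_e$. Let $h^i\in I$ be an elimination of $e$ from $f^i$ and $g^i$. The coefficientwise maximum of $h^i$ and $f\oplus g$ lies in a fixed compact set, and its $d_w$-distance from $h^i$ is at most $d_w(f^i\oplus g^i,f\oplus g)$. So a subnet of $(h^i)$ converges. Its limit is an elimination of $e$ from $f$ and $g$.

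Now let $h\in I_Z$ with $h\ne\infty$, and let $\Phi=\inn_w(h)$. After translating and scaling we may assume that $w=0$ and $h(w)=0$. Let $M$ be the matroid on $\Phi$ given by $\inn_w(I)$. If $\Phi\notin\inn_w(I)$, then $M$ has a coloop $e$. Fix a basis $B$ of $M$. For $u\in\Phi\setminus B$ choose $g^u\in I$ with $g^u(w)=0$ whose initial form is the fundamental circuit of $u$. This circuit lies in $(B\setminus e)\cup u$.

Choose $\varepsilon>0$ so that all nonzero coefficients of $h$ and of the $g^u$ are at least $2\varepsilon$. Approximating $h$ and rescaling gives $f\in I$ whose coefficients lie in $[0,\varepsilon)$ on $\Phi$ and are at least $\varepsilon$ elsewhere. For each $u\in\Phi\setminus B$ in turn, eliminate $u$ from $f$, if it occurs, using $f_u\odot g^u$. The coefficient at $e$ never changes, and in the end all coefficients outside $B$ are at least $\varepsilon$. The initial form of the result is a nonempty cycle contained in $B$, which is impossible.
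\end{proof}

\section{Gr\"obner theory along an ultrafilter}\label{s:groebner}

In this section $I$ is a tame tropical ideal on $\Omega$, and $\U$ is an ultrafilter on $\Omega$. We call the members of $\U$ \emph{large}. For a function on $\Omega$, the symbol $\lim$ denotes its limit along $\U$ in $[-\infty,\infty]$. A \emph{piece} is a subset of $\Omega$ defined by finitely many conditions $T=0$ or $T>0$, with $T$ a term. Our goal is to find a large piece on which $\inn_w(I)$ is constant.

Let $\J$ be the set of series $h\neq\infty$ such that, for some large piece $Z$, the series $h$ is tame on $Z$ and lies in $I_Z$.

\begin{definition}(\emph{Leading terms.})
For $h\in\J$, let $\inn_\U(h)$ be the set of exponents of those terms of $h$ that equal $h$ on a large set. The \emph{leading term} $T$ of $h$ is the one of these with lexicographically least exponent. A term $S$ of $h$ is \emph{near} if $\lim(S-T)=0$, and \emph{far} otherwise. We write $\near(h)$ for the set of exponents of the near terms. We call $h$ \emph{normalized} if its leading term is the constant $0$.
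\end{definition}

By Proposition~\ref{p:tame}(1), the sets $\inn_\U(h)\subseteq\near(h)$ are finite and nonempty. A \emph{box} is a product of $n$ finite intervals in $\Z$, and $\bx(A)$ is the smallest box containing $A$.

\begin{lemma}\label{l:standard}
There are a finite set $G\subseteq\J$ of normalized series, a large piece $Z$, and $\varepsilon\in(0,1)$ with the following properties.
\begin{enumerate}
\item For every normalized $h\in\J$ there is $g\in G$ with
\[
\inn_\U(g)\subseteq\bx(\inn_\U(h))\quad\text{and}\quad\near(g)\subseteq\bx(\near(h)).
\]
\item Every $g\in G$ is tame on $Z$ and lies in $I_Z$.
\item For $g\in G$, the terms with exponent in $\inn_\U(g)$ vanish on $Z$, the other near terms are positive on $Z$, and the far terms exceed $\varepsilon$ on $Z$.
\item Every term that vanishes on a large set vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pairs of boxes containing the origin, ordered by inclusion, form the poset $\N^{4n}$. Dickson's lemma therefore gives $G$ satisfying (1). Each of the other properties holds on all sufficiently small large pieces. This is clear for (2). For (3), Proposition~\ref{p:tame}(1) leaves only finitely many terms to be controlled. For (4), the terms in question form a group that embeds in $\Z^n$ by taking exponents, so it is finitely generated.
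\end{proof}

We fix $G$, $Z$ and $\varepsilon$. By (3), we have $g(w)=0$ and $\inn_w(g)=\inn_\U(g)$ for all $g\in G$ and $w\in Z$. The next result is the main step of the paper.

\begin{proposition}[Division]\label{p:division}
Let $w\in Z$ and $f\in I$ with $f\ne\infty$. Then there is $h\in\J$ with $\inn_\U(h)\subseteq\inn_w(f)$.
\end{proposition}

\begin{proof}
Suppose that there is no such $h$. For every countable ordinal $\beta$ we construct a series $h_\beta\in I_Z$ that is tame on $Z$, with leading term $T_\beta$, and an element $g_\beta\in G$. The terms of $h_\beta$ attaining the minimum at $w$ will be the same as those of $f$, and we will have
\begin{equation}\label{eq:theta}
h_\beta\ \ge\ \theta_\beta:=f\oplus\bigoplus_{\alpha<\beta}T_\alpha\odot g_\alpha.
\end{equation}

Start with $h_0=f$, and suppose that $h_\beta$ is given. The exponent of $T_\beta$ is not in $\inn_w(f)$, since otherwise Lemma~\ref{l:standard}(4) would give $\inn_\U(h_\beta)\subseteq\inn_w(f)$. Thus $T_\beta(w)>f(w)$. Choose $g_\beta$ by applying Lemma~\ref{l:standard}(1) to $h_\beta$ divided by $T_\beta$. Let $h_{\beta+1}\in I_Z$ be an elimination of the exponent of $T_\beta$ from $h_\beta$ and $T_\beta\odot g_\beta$. It is tame by Lemma~\ref{l:tame}(2). Its minimal terms at $w$ are unchanged, because $g_\beta(w)=0$.

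At limit ordinals we need the following.

\smallskip
\noindent\emph{Claim.} Let $\lambda\le\omega_1$, and suppose that $h_\beta$ and $g_\beta$ have been constructed for all $\beta<\lambda$. Then the family $(T_\beta)_{\beta<\lambda}$ is tame on $Z$.
\smallskip

Grant the claim. By Lemma~\ref{l:tame}(2), the terms of $f$ and of the $T_\beta\odot g_\beta$ with $\beta<\lambda$ form a tame family. So each term of $\theta_\lambda$ belongs to this family, and $\theta_\lambda$ is tame. For a countable limit ordinal $\lambda$, let $h_\lambda$ be a cluster point of the net $(h_\beta)_{\beta<\lambda}$ in the compact set $\{h:h\ge\theta_\lambda\}$. It is tame and lies in $I_Z$. It agrees with $f$ on $\inn_w(f)$. Its other terms exceed $f(w)$ at $w$, because those of $\theta_\lambda$ do. So the construction continues through all countable ordinals. The claim for $\lambda=\omega_1$ then gives an uncountable tame family, contradicting Lemma~\ref{l:tame}(1).

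We prove the claim by induction on $\lambda$, in three steps. All ordinals below are less than $\lambda$.

\smallskip
\noindent\emph{Step 1: if $\beta\le\gamma$, then every term $S$ of $h_\gamma$ has $\lim(S-T_\beta)\ge0$.}
This holds for $\gamma=\beta$. It passes from $\gamma$ to $\gamma+1$ because all terms of $g_\gamma$ are nonnegative on $Z$. It passes to limit ordinals because it is a closed condition on each coefficient.

\smallskip
\noindent\emph{Step 2: for each $\beta$ there is $k\in\N$ with $\lim(T_\gamma-T_\beta)\ge\varepsilon$ for all $\gamma\ge\beta+k$.}
For $\gamma\ge\beta$, let $A_\gamma$ be the set of exponents of the terms $S$ of $h_\gamma$ with $\lim(S-T_\beta)<\varepsilon$. The set $A_\beta$ is finite by Proposition~\ref{p:tame}(1). Put $D=\bx(A_\beta)$.

Suppose that $\emptyset\ne A_\gamma\subseteq D$, and let $t$ be the exponent of $T_\gamma$. Then $t\in\near(h_\gamma)\subseteq A_\gamma$, so $t+\near(g_\gamma)\subseteq D$. By Step 1, and because far terms exceed $\varepsilon$ on $Z$,
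\begin{equation}\label{eq:window}
A_{\gamma+1}\subseteq\bigl(A_\gamma\cup(t+\near(g_\gamma))\bigr)\setminus\{t\}\subseteq D.
\end{equation}

For each $u\in D$ with $\lim(x^u-T_\beta)$ finite, let $S_u$ be the unique term with exponent $u$ and $\lim(S_u-T_\beta)=0$. Order these $u$ totally by comparing the $S_u$ on large sets, breaking ties lexicographically. If $R$ is a near term of $g_\gamma$ with exponent $r\ne0$, then $S_{t+r}=S_t\odot R$. As $g_\gamma$ is normalized, $t+r$ comes after $t$.

So each step in \eqref{eq:window} removes one element and adds only later ones. The indicator vector of $A_\gamma$ therefore decreases lexicographically, and after boundedly many steps $A_\gamma$ is empty. At that point $\lim(T_\gamma-T_\beta)\ge\varepsilon$. By Step 1 the same holds for all larger $\gamma$.

\smallskip
\noindent\emph{Step 3: tameness.}
By \eqref{eq:theta} and induction, every term of every $h_\beta$ has the form $c\odot S\odot P\odot Q$. Here $c\ge0$, the term $S$ belongs to $f$, and $P$ and $Q$ are products of far terms and of near terms, respectively, of members of $G$.

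Take $N\in\R$, distinct ordinals $\beta_j$ and points $w_j\in Z$. Write
\[
T_{\beta_j}=c_j\odot S_j\odot P_j\odot Q_j,\qquad U_j=\lfloor c_j\rfloor\odot S_j\odot P_j.
\]
Then $\lim(T_{\beta_j}-U_j)\in[0,1]$. By Step 2, for a fixed term $U$ only finitely many $\beta$ satisfy $\lim(T_\beta-U)\in[0,1]$. So we may assume that the triples $(\lfloor c_j\rfloor,S_j,P_j)$ are distinct.

The near terms are finite in number and nonnegative on $Z$. By Dickson's lemma we may therefore also assume that $Q_i\le Q_j$ on $Z$ for $i<j$. By Lemma~\ref{l:tame}(2) and (3), the family of all $m\odot S\odot P$ with $m\in\N$ is tame on $Z$. Hence $U_j(w_j)\ge U_i(w_j)+N+1$ for some $i<j$. It follows that $T_{\beta_j}(w_j)\ge T_{\beta_i}(w_j)+N$, which proves the claim.
\end{proof}

\begin{remark}\label{r:bounded}
If $\U$ converges to a point of $\Omega$, then Lemma~\ref{l:standard} and Proposition~\ref{p:division} also hold with $\J$ replaced by $I\setminus\{\infty\}$. To see this, perform the eliminations in $I$. Every term now has a finite limit. The numbers $\lim T_0,\lim T_1,\dots$ are bounded above, since the minimal terms of $f$ at $w$ occur in every $h_\beta$. By Step 2 they tend to $\infty$. So the contradiction arrives before the first limit ordinal.
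\end{remark}

\begin{proposition}\label{p:constant}
The initial ideal $\inn_w(I)$ is the same for all $w\in Z$.
\end{proposition}

\begin{proof}
Let $\Lambda\subseteq\Z^n$ be the group of exponents of terms that vanish on $Z$. We use Lemma~\ref{l:closure} throughout.

We first show that if $w\in Z$, $\Phi\in\inn_w(I)$, and $C$ is a coset of $\Lambda$, then $\Phi\cap C\in\inn_w(I)$. Fix a box $D$, and let $M$ be the matroid on $D$ given by $\inn_w(I)$. Call $t\in D$ \emph{reducible in $D$} if $t+\inn_\U(g)\subseteq D$ for some $g\in G$. The set $t+\inn_\U(g)=\inn_w(x^t\odot g)$ is then a cycle of $M$. It lies in $t+\Lambda$, and $t$ is its lexicographically least element. Let $B$ be the set of elements of $D$ that are not reducible. By descending induction, $B\cap C$ spans $D\cap C$ for every coset $C$.

Every nonempty cycle of $M$ contains a reducible element. Indeed, it contains some $\inn_\U(h)$ by Proposition~\ref{p:division}, and the leading exponent of $h$ is reducible by Lemma~\ref{l:standard}(1). So $B$ is a basis of $M$, and the rank of $M$ is the sum of the ranks of the sets $D\cap C$. Hence $M$ is the direct sum of its restrictions to these sets. Taking $D\supseteq\Phi$ gives the assertion.

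Now let $w,w'\in Z$. By the assertion at $w'$ and by symmetry, it suffices to show that a nonempty $\Psi\in\inn_{w'}(I)$ lying in a single coset $C$ belongs to $\inn_w(I)$. Take $f\in I_Z$ with $\inn_{w'}(f)=\Psi$. Terms with exponents in $C$ differ by constants on $Z$. So the terms of $f$ with exponents in $\Psi$ have a common value $c$ at $w$, and its other terms with exponents in $C$ have larger values. If $f(w)=c$, then $\Psi=\inn_w(f)\cap C$, and we are done. We reach this situation by finitely many eliminations that preserve the minimal terms at $w'$.

Let $\eta>0$ be smaller than every positive value at $w$ of a term of a member of $G$. Suppose that $a=f(w)<c$. Let $A$ be the set of exponents of the terms of $f$ with value less than $a+\eta$ at $w$, and put $D=\bx(A)$. Then $\inn_w(f)$ contains an element $t$ that is reducible in $D$, say by $g$. Let $T$ be the term of $f$ with exponent $t$, and eliminate $t$ from $f$ and $T\odot g$. Since $t\notin\Psi$ and $g(w')=0$, the minimal terms at $w'$ are preserved.

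This step removes $t$ from $A$ and adds only lexicographically larger elements of $D$. Repeating it with $a$ and $D$ fixed, we reach $f(w)\ge\min(a+\eta,c)$ in finitely many steps. Finitely many such rounds give $f(w)=c$.
\end{proof}

\section{Gr\"obner complexes and varieties}\label{s:complex}

\begin{theorem}[Finite Gr\"obner complexes]\label{t:tame}
Let $I$ be a tame tropical ideal on $\Omega$. There is a finite arrangement of $\R$-rational hyperplanes such that $\inn_w(I)$ depends only on the relatively open cell containing $w\in\Omega$. The variety $V(I)$ is the intersection of $\Omega$ with a union of closed cells.
\end{theorem}

\begin{proof}
Consider the pieces on which $\inn_w(I)$ is constant. If no finite number of them covered $\Omega$, their complements would lie in a common ultrafilter. This would contradict Proposition~\ref{p:constant}. So take a finite cover, together with all hyperplanes occurring in the definitions of its pieces. This proves the first claim.

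By Proposition~\ref{p:tame}(1), the set $V(I)$ is closed in $\Omega$. If a cell $C$ meets $V(I)$, then $C\cap\Omega\subseteq V(I)$. By convexity $C\cap\Omega$ is dense in $\overline C\cap\Omega$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If (i) holds, then every member of $\cS$ is tame, by solidity and Proposition~\ref{p:tame}(2). Theorem~\ref{t:tame} gives (ii) and the last assertion.

Conversely, let $f\in\cS$. By Example~\ref{e:realizable} there is a tropical ideal $L$ on $\Omega$ with $f\in L$ and $V(L)=V(f)$. Put $I=L_\Omega\cap\cS$. This is an ideal of $\cS$, because $s\odot h$ is the limit of the products of $h$ with the finite truncations of $s$. It satisfies (E) by Lemma~\ref{l:closure} and solidity. The same lemma gives $V(f)=V(L_\Omega)\subseteq V(I)\subseteq V(f)$. So (ii) implies (i).
\end{proof}

\begin{example}(\emph{Solidity is needed.})\label{e:fat}
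Let $\Omega=\{w\in\R^2:w_1<2w_2,\ w_2<2w_1\}$. Let $\cS$ consist of $\infty$ and all series that are supported in a translate of $\N^2$ and have a smallest coefficient. This is a semiring of series converging on $\Omega$. A term with smallest coefficient is smaller on $\Omega$ than all terms of sufficiently large total degree. So $V(f)$ is finite polyhedral for every $f\in\cS$.

In Example~\ref{e:realizable}, let $W$ be generated by $x_1-x_2$ and $H=\sum_{j\ge1}t^{1/j}x_1^j$, and put $L=\trop(W)$. Then
\[
V(L)=\bigl\{(s,s):s=\tfrac1{j(j+1)},\ j\ge1\bigr\}.
\]
The two generators give the inclusion $\subseteq$. For the other, suppose that $F\in W$ has a monomial initial form at $(s,s)$. Then so does $F(x_1,x_1)$ at $s$. This series is a multiple of $H$, so $s$ is not of the form $1/(j(j+1))$.

Let $I$ consist of $\infty$ and those $f\in L_\Omega\cap\cS$ whose smallest coefficient is attained on a whole translate of $\N^2$. This is an ideal of $\cS$. The series $\rho=\bigoplus_{u\in\N^2\setminus0}x^u$ lies in $L_\Omega$, being a limit of multiples of $x_1\oplus x_2$. Hence, if $h\in L_\Omega$ is supported in a translate of $\N^2$ and has all coefficients at least $c$, then
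\[
h\oplus(c\odot x^u\odot\rho)\in I\qquad\text{for every }u\in\Z^2.
\]
Apply this to an elimination $h\in L_\Omega$ of $f,g\in I$, with $c$ the smallest coefficient of $f\oplus g$ and both coordinates of $u$ large. This shows that $I$ satisfies (E). Applying it to $h\in L$, with $u$ so large that the initial form at a given point does not change, shows that $V(I)\subseteq V(L)$. The reverse inclusion follows from Lemma~\ref{l:closure}. So $V(I)$ is infinite and discrete.
\end{example}

\begin{remark}(\emph{Points with infinite coordinates.})\label{r:boundary}
Suppose that $\Omega+\R^n_{\ge0}\subseteq\Omega$, and that $I$ is a tropical ideal in a semiring of tame power series containing $\Rbar[x_1,\dots,x_n]$. For $\tau\subseteq\{1,\dots,n\}$, let $\Omega_\tau\subseteq\Rbar^n$ be obtained from $\Omega$ by setting the coordinates in $\tau$ to $\infty$. The variety of $I$ in $\Omega_\tau$ is computed by deleting all terms that involve some $x_i$ with $i\in\tau$. This deletion preserves (E) and tameness, so Theorem~\ref{t:tame} applies to every stratum.

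Add to the arrangement for $\tau$ the preimages of the hyperplanes used for all $\tau'\supseteq\tau$. Then the closure of a cell meets each deeper stratum inside a single closed cell. The whole variety is closed in $\bigcup_\tau\Omega_\tau$, since by Proposition~\ref{p:tame}(1) each $V(f)$ is the variety of a polynomial there. For polynomials and $\Omega=\R^n$ this is \cite[Theorem 1.2]{MR18}.
\end{remark}

The same proof gives a chain condition.

\begin{corollary}
Let $I_1\subseteq I_2\subseteq\cdots$ be tame tropical ideals on $\Omega$. There is $k$ such that $\inn_w(I_j)=\inn_w(I_k)$ for all $j\ge k$ and all $w\in\Omega$. In particular, the varieties $V(I_j)$ stabilize.
\end{corollary}

\begin{proof}
Given $\U$, choose $G$ as in Lemma~\ref{l:standard} for the union of the sets $\J$ attached to the $I_j$. For some $k$, the same $G$ and $Z$ then serve for all $I_j$ with $j\ge k$. Fix $w\in Z$ and a box. By the proof of Proposition~\ref{p:constant}, the matroids of $\inn_w(I_k)$ and $\inn_w(I_j)$ on this box have a common basis. The second is a quotient of the first, so they are equal \cite[Corollary 7.3.4]{Oxl}. As in Theorem~\ref{t:tame}, finitely many of the pieces $Z$ cover $\Omega$.
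\end{proof}

For balancing we use \cite[Theorem 1.2]{MR22}: for a tropical ideal of Laurent polynomials, the top-dimensional cells of the variety form a balanced complex. The multiplicity of such a cell is defined there from the initial ideal at a point of its relative interior. As in \cite{MR18,MR22}, an ideal over $\mathbb B$ is treated by extending scalars to $\Rbar$.

\begin{proof}[Proof of Theorem~\ref{t:local}]
A series converging on $\Omega$ converges uniformly on every polytope $P\subseteq\Omega$. It is therefore tame on $P$, since \eqref{eq:tame} holds with $i=1$ and $j$ large. Enlarging $P$ to be full-dimensional, we get the first claim from Theorem~\ref{t:tame}. Balancing is a local condition, so we may now assume that $\Omega$ is a polytope.

We claim that for $w\in\intr\Omega$, $v\in\R^n$ and all small $t>0$,
\begin{equation}\label{eq:star}
\inn_{w+tv}(I)=\inn_v(\inn_w(I)).
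\end{equation}
By Theorem~\ref{t:tame}, the left side is a fixed ideal $J'$ for small $t$. Let $\U$ be an ultrafilter containing the sets $\{w+tv\in\Omega:0<t<\delta\}$ for all $\delta>0$. For $h\in I\setminus\{\infty\}$ and $t$ small enough, depending on $h$, we have
\[
\inn_v(\inn_w(h))=\inn_\U(h)=\inn_{w+tv}(h)\in J'.
\]
By Remark~\ref{r:bounded}, every circuit of $J'$ contains such a set, and hence equals it. Both sides of \eqref{eq:star} therefore consist of the unions of these sets.

By \eqref{eq:star}, the star of $V(I)$ at $w$ is the variety of the polynomial tropical ideal $\inn_w(I)$, and corresponding cells have equal initial ideals. Give each top-dimensional cell of $V(I)$ the multiplicity that \cite{MR22} attaches to its initial ideal. Balancing at $w$ is then the theorem just quoted, applied to $\inn_w(I)$.
\end{proof}

\section{Domains of convergence}\label{s:domains}

\begin{proof}[Proof of Theorem~\ref{t:domains}]
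Let $\sigma$ be the recession cone of $\Omega$, and let $\sigma^\vee=\{u:u\cdot v\ge0\text{ for all }v\in\sigma\}$. As $\Omega$ contains no line, $\sigma^\vee$ is full-dimensional. Every $u$ in its interior has compact sublevel sets on $\Omega$. Put $Y=\Z^n\cap\intr\sigma^\vee$. The semiring $\Rbar\langle\Omega\rangle$ is solid and contains $x^u$ for all $u\in Y$, and $Y$ generates $\Z^n$. By Theorem~\ref{t:main} and Proposition~\ref{p:tame}, we must decide when all its members are tame.

Suppose that $\Omega=K+\sigma$, with $K$ compact and $\sigma$ rational polyhedral. Take distinct terms $T_j$ of a uniformly convergent series, with exponents $u_j$, and points $w_j=p_j+v_j\in K+\sigma$. The $u_j$ lie in the finitely generated monoid $\sigma^\vee\cap\Z^n$. By Dickson's lemma we may assume that $u_j-u_1\in\sigma^\vee$ for all $j$. Then
\[
T_j(w_j)-T_1(w_j)\ge T_j(p_j)-T_1(p_j)\longrightarrow\infty,
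\]
so the series is tame.

Conversely, suppose that all members of $\Rbar\langle\Omega\rangle$ are tame. For distinct $u_1,u_2,\ldots\in Y$, the terms
\[
T_j(w)=j+u_j\cdot w-\min_{w'\in\Omega}u_j\cdot w'
\]
form a uniformly convergent series. So it is impossible that each $T_j$ is smaller than all its predecessors at some point of $\Omega$. We use this twice.

First, let $K$ be the closed convex hull of the set of points at which some $u\in Y$ attains its minimum on $\Omega$. If $K$ were unbounded, we could choose each $u_j$ with a minimizer $w_j$ so distant that $T_i(w_j)>j=T_j(w_j)$ for all $i<j$. Thus $K$ is compact. We have $K+\sigma\subseteq\Omega$. A point of $\Omega$ outside $K+\sigma$ would be strictly separated from it by some $u\in\sigma^\vee$. As $K$ is compact, we could perturb and scale $u$ to lie in $Y$, contradicting the definition of $K$. So $\Omega=K+\sigma$.

Second, there is a finite nonempty set $F\subseteq Y$ such that $u\cdot v\ge\min_{u'\in F}u'\cdot v$ for all $u\in Y$ and $v\in\sigma$. Otherwise we could choose the $u_j$ so that $T_j$ is smaller than its predecessors far along some ray in $\Omega$. It follows that there is $\delta>0$ with
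\begin{equation}\label{eq:gap}
u\cdot v\ge\delta\qquad\text{for all }u\in Y\text{ and all unit vectors }v\in\sigma.
\end{equation}

Let $p$ be a boundary point of $\sigma^\vee$ with a unique supporting hyperplane, and let $v\in\sigma$ be its unit normal. Then $p\cdot v=0$, and $p\cdot v'>0$ for all other unit vectors $v'\in\sigma$. By Dirichlet's approximation theorem there are $t_k\to\infty$ and $z_k\in\Z^n$ with $z_k-t_kp\to0$.

Let $z\in\Z^n$ satisfy $z\cdot v>0$. For large $k$ we have $(z+z_k)\cdot v'>0$ for all unit vectors $v'\in\sigma$. Indeed, near $v$ the value $z\cdot v'$ is bounded away from zero, and away from $v$ the value $t_k\,p\cdot v'$ tends to $\infty$ uniformly. So $z+z_k\in Y$, and \eqref{eq:gap} gives $z\cdot v\ge\delta$ in the limit.

Hence $\Z^n\cdot v=\gamma\Z$ for some $\gamma\ge\delta$, and $v/\gamma$ is a lattice vector of length at most $1/\delta$. Only finitely many $v$ can therefore occur, and each spans a rational ray. A full-dimensional closed convex set is the intersection of its supporting half-spaces at the points where the supporting hyperplane is unique \cite[Theorem 18.8]{Roc}. So $\sigma^\vee$, and with it $\sigma$, is a rational polyhedral cone.
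\end{proof}

For instance, finiteness holds on a round ball and on a half-infinite round cylinder with rational axis. It fails on the region above a parabola and on an irrational cone.

We end with formal power series, where the variety is an analogue of the local tropicalization of \cite{Tou,PPS}.

\begin{corollary}
Let $I\subseteq\mathbb B[[x_1,\dots,x_n]]$ be an ideal satisfying \textup{(E)}. Its variety in $\R^n_{>0}$ is the intersection of $\R^n_{>0}$ with the support of a finite rational fan.
\end{corollary}

\begin{proof}
Identify Boolean series with their supports, and invert the monomials. Let $I'$ be the set of finite tropical sums of real scalar multiples of members of $I$. It has the same variety as $I$.

We check (E) for $I'$. Let $f,g\in I'$ with $f_e=g_e=c$. For each of the finitely many real numbers $t$ that occur as coefficients, the sets $F_t=\{u:f_u\le t\}$ and $G_t=\{u:g_u\le t\}$ lie in $I$. Let $H_t$ be their union if $t<c$, and an elimination of $e$ from them if $t\ge c$. Then $\bigoplus_t t\odot H_t$ is an elimination of $e$ from $f$ and $g$.

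By the first part of the proof of Theorem~\ref{t:domains}, the ideal $I'$ is tame on $\R^n_{\ge1}$. So Theorem~\ref{t:tame} gives finitely many hyperplanes $u_i\cdot w=c_i$, with $u_i\in\Z^n$, whose cells determine membership in $V(I)$ there. The variety is invariant under positive scaling. For $t\gg0$, the cell containing $tw$ depends only on the signs of the numbers $u_i\cdot w$. So membership in $V(I)$ depends only on these signs. Finally, $V(I)$ is closed in $\R^n_{>0}$, because convergence there is locally uniform.
\end{proof}

\end{document}
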